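\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Eloise}{\'Elo\"ise\xspace}
\newcommand{\G}{\mathbb{G}}
\newcommand{\tG}{\widetilde{\mathbb{G}}}
\newcommand{\tilh}{\widetilde{h}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\thr}{\mathrm{thr}}
\newcommand{\push}{\mathit{push}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\collapse}{\mathit{collapse}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Two}{\mathsf{Two}}
\newcommand{\Fin}{\mathsf{End}}
\newcommand{\exptime}{\textsc{ExpTime}\xspace}
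\newcommand{\defin}[1]{\textbf{\emph{#1}}}

\title{Collapsible Pushdown Parity Games with Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies parity games on the graphs of collapsible pushdown automata in which the first player must also keep counters below a bound of her choice. A counter of level $k$ is stored in the order-$k$ stacks, and is copied and discarded with them. We show that these games are decidable exactly when every counter level is smaller than every link order. In that case the theorem of Broadbent et al.\ on games without counters extends in full: the winning region is effectively regular, a synchronised transducer realises a winning strategy, and the problem remains $n$-\exptime-complete at order $n$ for a fixed number of global counters. In every other case the problem is undecidable, already with one counter that is never reset. This gives a negative answer to the question of Barozzini, Clemente, Colcombet and Parys on model-checking unsafe recursion schemes against B-automata.
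\end{abstract}

\section{Introduction}

This paper studies two-player games on the transition graphs of collapsible pushdown automata (CPDA), with winning conditions that combine parity and boundedness.

\subsection*{Boundedness in Games on Infinite Graphs}

An order-$n$ CPDA works on an $n$-fold nested stack whose symbols may carry links to deeper positions. These automata model programs with higher-order recursion, and generate the same trees as recursion schemes~\cite{HMOS17}. Broadbent, Carayol, Hague, Murawski, Ong and Serre~\cite{BCHMOS21} answered the three basic questions about parity games on their graphs: finding the winner is $n$-\exptime-complete, the winning region is regular, and a winning strategy is realised by a CPDA that runs in step with the game.

A parity condition cannot ask for a uniform bound on a resource, such as the depth of recursion or the number of retries before a success. Such requirements are expressed with counters that can be incremented and reset, but not tested. \Eloise must then satisfy the parity condition while keeping the counters below some $N$, which may not depend on Abelard's moves. For a given $N$ this is again a parity game. The difficulty is to decide whether any $N$ works.

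With a nested stack, a counter also has a scope. We say that it has \emph{level} $k$ if every order-$k$ stack carries its own value. At order $n$, level $n$ gives the usual global counters. Lower levels give counters that are saved by a push and restored by the matching pop. The height of the topmost order-$(k+1)$ stack is an example of a counter of level $k$.

\subsection*{Main Results}

We determine which levels can be added to the theorem of~\cite{BCHMOS21}.
\begin{enumerate}
\item If every counter level is smaller than every link order, all three conclusions of that theorem remain true (Theorem~\ref{thm:main}). This covers all CPDA with counters of levels $0$ and $1$, and all link-free automata with counters of any level. Without counters it is the theorem of~\cite{BCHMOS21}.
\item If some link order is at most some counter level, the winner cannot be decided (Theorem~\ref{thm:undec}). The smallest case is order $2$ with one global counter.
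\end{enumerate}

\subsection*{Related Work}

Table~\ref{tab} gives a summary. At order $1$, games with counters were solved through two-way cost automata~\cite{BCKPV14,CF13}, and by saturation for reachability objectives~\cite{Lang14}. Conditions on the height of a pushdown stack go back to~\cite{BSW03}. Counters stored in stack symbols, with a bound fixed in advance, are used in~\cite{FZ12,HMMZ18} to reduce parity games to safety games. For arbitrary schemes, unboundedness is decidable for languages of words~\cite{CPSW16}, a setting without alternation.

The closest result is due to Barozzini, Clemente, Colcombet and Parys~\cite{BCCP22}. They show that model-checking \emph{safe} recursion schemes against alternating B-automata is decidable. In our terms, this is decidability for link-free automata with global counters. They leave open whether safety can be dropped, and Theorem~\ref{thm:undec} shows that it cannot. To our knowledge, at orders $n\ge2$ the other cases of Theorem~\ref{thm:main} with counters are new, as are its complexity bound and its regularity statement.

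Our decision procedure follows the order reduction of~\cite{Wal01,BCHMOS21}. As in Parys's version for schemes~\cite{Par21}, links and order are removed in one step, and claims are updated by residuals. We also use the link between determinisation and boundedness found by Colcombet and Fijalkow~\cite{CF16}, and the lexicographic counters of~\cite{BJW02}.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Counters & No links & Links, of least order $e$\\\hline
none & $n$-\exptime-complete~\cite{BCHMOS21} & $n$-\exptime-complete~\cite{BCHMOS21}\\
levels below $n$ & Theorem~\ref{thm:main} & decidable iff all levels are below $e$\\
 & & (Theorems~\ref{thm:main} and~\ref{thm:undec})\\
level $n$ & decidable~\cite{BCCP22}; Theorem~\ref{thm:main} & undecidable (Theorem~\ref{thm:undec})
\end{tabular}
\caption{Parity games of order $n$ with counters.}\label{tab}
\end{table}

\subsection*{Consequences}

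At every order, one can decide whether \Eloise can win while bounding the heights of the order-$1$ and order-$2$ stacks. For order-$3$ stacks this is undecidable. Model-checking order-$2$ schemes against B-automata is undecidable, and so is the diagonal problem for trees of~\cite{BCCP22}.

\subsection*{Structure of This Paper}

Section~\ref{sec:prelim} gives the definitions and Section~\ref{sec:main} states the results. Section~\ref{sec:hier} provides a normal form for global counters, Section~\ref{sec:reduce} lowers the order, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:undec}, which is independent of these three sections, proves Theorem~\ref{thm:undec}. Section~\ref{sec:conseq} derives the consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stacks with Links and CPDA}

We recall the model of~\cite{BCHMOS21}. A \defin{$0$-stack} is a symbol from a finite alphabet. A \defin{$k$-stack} is a non-empty sequence $[a_1\cdots a_m]$ of $(k-1)$-stacks, with $a_m$ on top, and its \defin{height} is $m$. A symbol in an $n$-stack may have a \defin{link of order $e$}, where $2\le e\le n$, pointing to a lower $(e-1)$-stack of the same $e$-stack. The operations are the identity and the following.
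\begin{itemize}
\item $\pop_k$ removes the topmost $(k-1)$-stack.
\item $\push_k$, for $k\ge2$, duplicates the topmost $(k-1)$-stack. Links inside it are copied, and links leaving it keep their targets.
\item $\push_1^\gamma$ pushes the symbol $\gamma$, and $\push_1^{\gamma,e}$ pushes it with a link to the $(e-1)$-stack that $\pop_e$ would expose.
\item $\collapse$, when the top symbol has a link of order $e$, repeats $\pop_e$ until the target of the link is the topmost $(e-1)$-stack.
\end{itemize}
An operation that would empty a stack, or that lacks a target, is undefined. We omit links of order $1$, since following one is a $\pop_1$. We assume that each symbol records the order of its link.

An \defin{$n$-CPDA} has a finite set $Q$ of states. A transition inspects the state and the top symbol, changes the state, rewrites the top symbol without changing its link, and applies one operation. A \defin{configuration} is a state together with an $n$-stack. In the initial configuration all heights are $1$. The automaton comes with a set $L\subseteq\{2,\dots,n\}$ of \defin{link orders}, and only links of these orders occur in its transitions and configurations. A $0$-CPDA is a finite graph.

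\subsection{CPDA Parity Games}

Each state belongs to \Eloise or to Abelard, and has a colour $\rho(q)\in C=\{0,\dots,d\}$, where $d\ge1$. The owner of the current state chooses the next transition. A play satisfies the \defin{parity condition} if the least colour seen infinitely often is even. We exclude dead-ends by always allowing a player to move to a sink where that player loses.

A set of configurations is \defin{regular} if it is accepted by a deterministic finite automaton of the following kind. It reads the stack from bottom to top as a bracketed word, and then the control state. On a symbol with a link, it also sees the state it had at the end of the target.

A \defin{synchronised transducer} is a deterministic $n$-CPDA that reads the transitions played and performs operations of the same kind on its own stack. Its state and top symbol determine \Eloise's next transition.

We use two results of~\cite{BCHMOS21}. The first is its main theorem, and the second is the rank-awareness construction of its Section~4.

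\begin{theorem}[\cite{BCHMOS21}]\label{thm:source}
For $n\ge1$, deciding whether \Eloise wins an $n$-CPDA parity game from the initial configuration is $n$-\exptime-complete. Her winning region is effectively regular. If she wins, one can construct a synchronised transducer realising a winning strategy.
\end{theorem}

\begin{lemma}[\cite{BCHMOS21}]\label{lem:rank}
The states and symbols of a coloured $n$-CPDA can be given deterministically updated annotations, without changing its moves or the kinds of its stack operations, so that the following holds. Whenever the top symbol has a link of order $n$ created during the play, the state and the top symbol determine the least colour seen from the first configuration containing that link (or its original) onwards. For fixed $n$ the blow-up is polynomial. Every configuration has an initial annotation, and inverse images under it preserve regularity effectively.
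\end{lemma}

\subsection{Counters}

A \defin{game with counters} has in addition finitely many counters, each with a \defin{level} in $\{0,\dots,n\}$. For a counter of level $k$, every $k$-stack in a configuration carries a value in $\mathbb N$. The \defin{current value} is that of the topmost $k$-stack. Counters of level $n$ are called \defin{global}.

All values are $0$ at the start of a play. Values are copied and discarded together with the stacks that carry them, and a newly pushed symbol copies the values of the previous top symbol. Each state prescribes an action for each counter: increment, reset to $0$, or do nothing. When a transition enters the state, the stack operation is performed first, and the actions are then applied to the current values.

The \defin{cost} of a play is the supremum of the current values along it. A strategy of \Eloise \defin{wins with bound $N$} if all plays consistent with it satisfy the parity condition and have cost at most $N$. We write $\Win(\G)$ for the set of configurations from which she wins $\G$ with some bound.

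Starting with values at most $N'$, instead of $0$, raises every later value by at most $N'$. So initial values do not affect $\Win(\G)$. In particular, a strategy that wins with a bound only visits configurations of $\Win(\G)$.

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\G$ be an $n$-CPDA parity game with counters in which every counter level is smaller than every link order. Then the following holds.
\begin{enumerate}
\item It is decidable whether the initial configuration is in $\Win(\G)$. When $n\ge1$ and the number of global counters are fixed, this problem is $n$-\exptime-complete.
\item The set $\Win(\G)$ is regular, and an automaton for it can be computed.
\item If the initial configuration is in $\Win(\G)$, one can compute the least bound with which \Eloise wins from it, and a synchronised transducer realising a strategy that wins with this bound.
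\end{enumerate}
\end{theorem}

The number of non-global counters is not restricted in (1). The hypothesis on levels cannot be weakened.

\begin{theorem}\label{thm:undec}
Fix $2\le e\le k\le n$. It is undecidable whether the initial configuration is in $\Win(\G)$, for games $\G$ of order $n$ whose only link order is $e$ and whose only counter has level $k$. This holds even if the counter is never reset and the parity condition is trivial.
\end{theorem}

Theorem~\ref{thm:main} is proved by induction on $n$. Each step normalises the global counters (Section~\ref{sec:hier}) and then lowers the order (Section~\ref{sec:reduce}).

\section{Hierarchical Counters}\label{sec:hier}

Consider a sequence of natural numbers, called \defin{priorities} to distinguish them from colours. Its value $\odd$ is the supremum, over odd $j$ and over factors with all entries at least $j$, of the number of occurrences of $j$ in the factor.

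Global counters are \defin{hierarchical} if they are given by a map $\eta$ from $Q$ to a set $H=\{0,\dots,2d'\}$, as follows. There is one counter for each odd $j\in H$. It is incremented when $\eta(q)=j$ and reset when $\eta(q)<j$. The supremum of these counters along a play is the value $\odd$ of its priorities.

Let $P$ be a finite set. A \defin{letter} over $P$ is a set of edges $p\to p'$ between elements of $P$, each with a \defin{gain} $0$ or $1$. A \defin{thread} in a word is a path that takes one edge from each letter of some factor. Its gain is the sum of the gains of its edges, and $\thr(u)$ is the supremum of the gains of the threads in $u$.

The next lemma is an instance of the correspondence in~\cite{CF16}. We include a proof.

\begin{lemma}\label{lem:bridge}
Given a set of letters over $P$, one can construct a deterministic automaton $\mathcal D$ with $2^{O(|P|\log|P|)}$ states, labelled by $O(|P|)$ priorities, with the following property. For every set $U$ of finite words, $\thr$ is bounded on $U$ if and only if $\odd$ is bounded on the runs of $\mathcal D$ over $U$.
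\end{lemma}

\begin{proof}
A B\"uchi automaton with $2|P|+1$ states recognises the infinite words that have a thread of infinite gain. Let $\mathcal D$ be a deterministic parity automaton for the complement. The size bounds follow from~\cite{Pit07}.

Suppose that $\thr$ is unbounded on $U$, and let $l$ be arbitrary. By the pigeonhole principle, some word of $U$ has a prefix $u_0u_1\cdots u_l$ where, for fixed $z$ and $p$, each $u_i$ with $i\ge1$ leads $\mathcal D$ from $z$ to $z$ and carries a thread of positive gain from $p$ to $p$. As $u_0u_i^\omega$ is rejected, the least priority $j_i$ seen on $u_i$ is odd. If the run has value $\odd$ at most $N$, then in each factor of $j_1\cdots j_l$ the minimum occurs at most $N$ times. Induction on the number $c$ of priorities gives $l<(N+1)^c$. Hence $\odd$ is unbounded.

Suppose that $\odd$ is unbounded, and let $l\ge2$. The \emph{profile} of a word records, for all $p$ and $p'$, whether a thread crosses the whole word from $p$ to $p'$, and whether one of positive gain does. Take a factor of a run with all priorities at least an odd $j$, in which one state $z$ of priority $j$ occurs very often. Ramsey's theorem gives a prefix $u_0u_1\cdots u_l$ of the word, cut at such occurrences, in which all the words $u_i\cdots u_{i'}$ with $1\le i\le i'$ have the same profile. Then all powers of $u_1$ have this profile too. The word $u_0u_1^\omega$ is rejected, so it has a thread of infinite gain. Therefore some power of $u_1$ carries a thread of positive gain from some $p$ to $p$. So does each $u_i$ with $i\ge1$, and $\thr\ge l$.
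\end{proof}

We apply the lemma by taking the product of a game with $\mathcal D$, where $U$ consists of the words of the partial plays consistent with a strategy. A configuration is won with some bound if and only if it is so in the product, with $\mathcal D$ in its initial state. There are two uses.
\begin{itemize}
\item If states emit letters and $\thr$ is part of the cost, then $\thr$ can be replaced by $O(|P|)$ global counters.
\item Any $g$ global counters can be made hierarchical, multiplying $|Q|$ by $2^{O(g\log g)}$. Take for $P$ the set of these counters. An increment is a loop of gain $1$, doing nothing is a loop of gain $0$, and a reset has no edge.
\end{itemize}

\section{Reducing the Order}\label{sec:reduce}

\subsection{Main Result}

Let $\|\G\|$ be the length of the description of $\G$ plus $2^{g^2}$, where $g$ is the number of global counters.

\begin{theorem}\label{thm:reduce}
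Let $\G$ be a game of order $n\ge1$ that has either \textup{(A)} no global counter, or \textup{(B)} no link. One can construct a game $\tG$ of order $n-1$ such that the following holds.
\begin{enumerate}
\item It has the colours of $\G$, the link orders of $\G$ other than $n$, and the counters of $\G$ of level less than $n$. In case \textup{(B)} it has additional counters of level $n-1$.
\item The initial configuration of $\G$ is in $\Win(\G)$ if and only if that of $\tG$ is in $\Win(\tG)$.
\item From an automaton for $\Win(\tG)$ one can compute one for $\Win(\G)$.
\item For fixed $n$, the number of counters of $\tG$ is polynomial in $\|\G\|$, and $\tG$ is built in time exponential in $\|\G\|$.
\end{enumerate}
\end{theorem}

By Section~\ref{sec:hier} we assume that the global counters are hierarchical, given by $\eta:Q\to H$. In case (A) we let $H=\{0\}$. In this section, \emph{height} refers to the whole $n$-stack.

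\subsection{The Simulation Game}

A \defin{weight} is a pair in $C\times H$, consisting of a colour and a priority. The product $\mu\nu$ of two weights is their componentwise minimum, and $\top$ is the neutral weight. A state has weight $w(q)=(\rho(q),\eta(q))$. The weight of a sequence of moves is the product of the weights of the states that it enters.

The \defin{outcome} of a non-empty sequence of moves is the pair formed by its last state and its weight. Let $O=Q\times(C\times H)$. A \defin{claim} is a set $R\subseteq O$, and its \defin{residual} by $\mu$ is
\[\mu^{-1}R=\{(r,\nu)\mid (r,\mu\nu)\in R\}.\]
A \defin{bump} is a sequence of moves that starts with a $\push_n$ from some height $p$, ends at height $p$, and stays above $p$ in between.

The main vertices of $\tG$ have the form $(q,a,R,\theta)$. Here $q$ is the simulated state, and $a$ is the topmost $(n-1)$-stack with its counter values. The claim $R$ lists the outcomes that \Eloise allows for a return, from now on, to the height just below. Each link of order $n$ in $a$ is replaced by a claim about returns to its target, written in the symbol. The weight $\theta$ is that of the play since the current height was entered. A flag, omitted from the notation, tells whether the simulated height is $1$. Thus the vertex determines which transitions of $\G$ are defined.

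A \defin{round} starts with the owner of $q$ choosing such a transition. Let $q'$ be its target, $op$ its operation, and $a'$ the result of its rewriting on $a$. There are three cases.
\begin{enumerate}
\item \emph{Return: $op$ is $\pop_n$, or a $\collapse$ of order $n$.} Let $R'$ be $R$ in the first case, and the claim of the top symbol in the second. The play enters a sink, which is winning for \Eloise if and only if $(q',w(q'))\in R'$.
\item \emph{Push: $op$ is $\push_n$.} \Eloise declares a set $Y\subseteq O$ and, for each $o=(r,\mu)\in Y$, a claim $X_o\subseteq\mu^{-1}R$. Abelard then chooses one of the following.
\begin{itemize}
\item A \defin{stair}, of weight $\mu=w(q')$, leads to $(q',a',\mu^{-1}Y,\mu)$.
\item A \defin{jump} to some $o=(r,\mu)\in Y$, of weight $\mu$, leads to $(r,a',X_o,\theta\mu)$.
\end{itemize}
\item \emph{Internal round: any other operation.} The round has weight $\mu=w(q')$ and leads to $(q',op(a'),\mu^{-1}R,\theta\mu)$. If $op$ would create a link of order $n$, the new symbol receives the claim $R$ instead.
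\end{enumerate}
At the end of a round of weight $\mu$, every claim written in the stack is replaced by its residual by $\mu$. The actions of the new state are then applied to the counters of level less than $n$. For $n=1$, the operations $\push_1^\gamma$ play the role of $\push_n$, and the stair leads to the symbol $\gamma$ with the values of $a'$.

A play that takes a stair never sees the increments made after the corresponding return. These may accumulate over many nested returns, and we count them with threads. Let $P$ be the set of pairs $(o,j)$ with $o\in O$ and $j\in H$ odd. The letter of a stair from $(q,a,R,\theta)$ has an edge
\begin{equation}\label{eq:edge}
\bigl((r,\theta\mu\nu),j\bigr)\longrightarrow(o',j)
\end{equation}
whenever $o'=(r',\mu)\in Y$, $(r,\nu)\in X_{o'}$, and $\nu$ has priority at least $j$. The gain is $1$ if this priority equals $j$, and $0$ otherwise. Every other round has the \emph{identity letter}, made of all loops of gain $0$. In case (A), $P$ is empty.

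The parity condition of $\tG$ is read on the colours of the rounds. The cost of a play is the supremum of three quantities: the counters of level less than $n$, the value $\odd$ of the priorities of the rounds, and the value $\thr$ of their letters.

\subsection{Correctness of the Simulation}

Fix a configuration $v=(q,[a_1\cdots a_m])$. Let $R_0=\emptyset$, and for $1\le i\le m$ let
\[R_i=\{(r,\mu)\in O\mid (r,[a_1\cdots a_i])\in\Win(\G)\}.\]
These claims are equal to all their residuals. Obtain $\widehat a_m$ from $a_m$ by replacing each link of order $n$ to $a_i$ by the claim $R_i$, and let $\widehat v=(q,\widehat a_m,R_{m-1},\top)$.

\begin{proposition}\label{prop:correct}
We have $v\in\Win(\G)$ if and only if $\widehat v\in\Win(\tG)$.
\end{proposition}

Let $h$ be a partial play from $v$, and $\tilh$ a partial play from $\widehat v$ that ends in a main vertex $(q,a,R,\theta)$. We say that they \defin{match} if the moves of $h$ split into consecutive pieces, one for each round of $\tilh$, as follows. An internal round or a stair corresponds to a single move, using the same transition. A jump to $o$ corresponds to a bump of outcome $o$ that starts with the same transition.

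In this situation each round has the weight of its piece. The play $h$ ends in state $q$ with topmost $(n-1)$-stack $a$, counter values included, because a bump does not alter the stack that it covers. Its final height $p$ is $m$ plus the number of stairs. The weight $\theta$ is that of the rounds from the last stair on, or of all rounds if there is no stair. We say that $R$ \defin{refers to} height $p-1$, and that a claim in a symbol refers to the height of the target of its link.

If two infinite plays are limits of matching partial plays, then they have the same least colour seen infinitely often.

\subsubsection{Direct implication}

Let $\sigma$ win from $v$ with bound $N$. Let $h$ be consistent with $\sigma$ and end above height $i$. Define $\Out_i(h)$ as the set of outcomes of the sequences $u$ such that $hu$ is consistent with $\sigma$, and $u$ ends at height $i$ and stays above $i$ before that. If $hu'$ is consistent with $\sigma$, and $u'$ has weight $\mu$ and stays above $i$, then
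\begin{equation}\label{eq:out}
\Out_i(hu')\subseteq\mu^{-1}\Out_i(h).
\end{equation}

Let $x(h)$ be the vector of global counter values after $h$, listed by increasing priority. Let $x_j(h)$ be its restriction to the priorities at most $j$. Vectors are compared lexicographically. For odd $j$, if all priorities in $u$ are at least $j$, then
\begin{equation}\label{eq:lex}
x_j(hu)\ge x_j(h),\quad\text{with strict inequality if $j$ occurs in $u$.}
\end{equation}

In $\tG$, \Eloise maintains a partial play $h$ that is consistent with $\sigma$ and matches the current play. Her invariant is that every claim referring to height $i$ contains $\Out_i(h)$. This holds initially, because $\sigma$ only visits $\Win(\G)$.

\paragraph{Choice of the move.}
She chooses transitions as $\sigma$ does after $h$. Suppose that a push is chosen at height $p$. She takes for $Y$ the set of outcomes of the bumps that start with this push and extend $h$ consistently with $\sigma$. For $o\in Y$, let $h_o$ be an extension of $h$ by such a bump of outcome $o$, chosen so that $x(h_o)$ is \emph{maximal}. It exists because all values are at most $N$. She declares $X_o=\Out_{p-1}(h_o)$, which is legal by~\eqref{eq:out}.

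\paragraph{Update of $h$.}
After an internal round or a stair, she extends $h$ by the chosen transition. After a jump to $o$, she replaces $h$ by $h_o$. The invariant is preserved, by~\eqref{eq:out} and the definitions of $Y$ and $X_o$.

\medskip
By the invariant, every return enters the winning sink. A play without a return is matched by a play consistent with $\sigma$, so it satisfies the parity condition. By matching, the counters of level less than $n$ and the value $\odd$ are at most $N$.

It remains to bound the threads. Consider two consecutive stairs, with chosen extensions $(h_o)_{o\in Y}$ and $(h'_o)_{o\in Y'}$. Take an edge $(o,j)\to(o',j)$ of the second stair. By~\eqref{eq:edge} and the choice of the claims, $h'_{o'}$ has an extension $h'_{o'}u$, consistent with $\sigma$, that completes a bump of outcome $o$ for the first stair. All priorities in $u$ are at least $j$, and $j$ occurs in $u$ if the edge has gain $1$. Maximality and~\eqref{eq:lex} give
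\[x_j(h_o)\ \ge\ x_j(h'_{o'}u)\ \ge\ x_j(h'_{o'}),\]
and the last inequality is strict if the gain is $1$. There are at most $(N+1)^{|H|}$ vectors, so no thread has a larger gain than this. Hence $\widehat v\in\Win(\tG)$.

\subsubsection{Converse implication}

Let $\tau$ win from $\widehat v$ with bound $N$. Consider a play $v_0v_1\cdots$ from $v$. As long as the height stays at least $m$, \Eloise maintains a partial play $\tilh_t$ that is consistent with $\tau$ and matches $v_0\cdots v_t$. She chooses transitions as $\tau$ does after $\tilh_t$.

Let $Y_i$ be the set declared for the stair of $\tilh_t$ from height $i$ to $i+1$, and let $\mu_i$ be the weight of the rounds from that stair on. By the rules of $\tG$, a claim referring to height $i$ is contained in $\mu_i^{-1}Y_i$ if $i\ge m$, and in $R_i$ if $i<m$.

\paragraph{Update of $\tilh_t$.}
After an internal move she appends the internal round. After a push she appends the declaration given by $\tau$, followed by the stair. Suppose that the move is a return to height $i$ in state $r$. The same return in $\tG$ is consistent with $\tau$, so $(r,w(r))$ belongs to the claim that it tests. There are two cases.
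\begin{itemize}
\item If $i\ge m$, the move completes a bump of outcome $o=(r,\mu_iw(r))$, and $o\in Y_i$. She cuts $\tilh_t$ just after the declaration of $Y_i$, and appends the jump to $o$.
\item If $i<m$, the new configuration $(r,[a_1\cdots a_i])$ is in $\Win(\G)$. She switches to a strategy that wins from it with a bound. Only finitely many such configurations exist, so one bound serves for all of them.
\end{itemize}

Suppose that she never switches. For infinitely many $t$, no later configuration is lower than $v_t$. For these $t$, the play $\tilh_t$ is never cut afterwards. The limit is therefore an infinite play consistent with $\tau$, and so the parity condition holds in $\G$. Whether or not she switches, the counters of level less than $n$ are at most $N$ before the switch, by matching.

This concludes case (A). In case (B), the following lemma bounds the global counters and completes the proof of Proposition~\ref{prop:correct}.

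\begin{lemma}
In case \textup{(B)}, the global counters are at most $(2N+1)9^N+N$ up to the switch, or forever if there is none.
\end{lemma}

\begin{proof}
Fix an odd $j$. Write $(t,t']$ for the moves that enter $v_{t+1},\dots,v_{t'}$. This interval is \emph{clean} if all its priorities are at least $j$. Its \emph{count} is the number of occurrences of $j$, and it is \emph{positive} if its count is. We must bound the count of clean intervals.

The interval $(t,t']$ is an \emph{exit} if $t'$ is the first time after $t$ with a height smaller than that of $v_t$. There are no links, so heights change by at most one per move. For an exit with outcome $(r,\nu)$, let $o(t)=(r,\theta\nu)$, where $\theta$ is taken from the last vertex of $\tilh_t$. Define two numbers, both at most $N$:
\begin{itemize}
\item $f(t)$ is the number of rounds of priority $j$ in the longest suffix of $\tilh_t$ whose priorities are all at least $j$;
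\item $g(t)$ is the largest gain of a thread that ends in $(o(t),j)$ at the end of $\tilh_t$.
\end{itemize}
Two times with exits ending at the same $t'$ have the same $o$. They also have the same $g$, because their plays $\tilh$ differ only by rounds with the identity letter.

Suppose that an exit $(t,t']$ starts with a push. It splits into that move and two exits $(t+1,u]$ and $(u,t']$. We claim that
\begin{equation}\label{eq:back}
\text{if $(u,t']$ is clean then $g(t+1)\ge g(t)$, strictly if $(u,t']$ is positive.}
\end{equation}
Indeed, $\tilh_u$ ends with the jump to $o'=o(t+1)$, after which the claim is $X_{o'}$. Each later round of $\tilh_{t'-1}$ replaces the claim by a subset of its residual, and the return at $t'$ passes its test. So the outcome of $(u,t']$ lies in $X_{o'}$. By~\eqref{eq:edge}, the stair taken at time $t$ has an edge $(o(t),j)\to(o(t+1),j)$, whose gain is $1$ if $(u,t']$ is positive. This proves~\eqref{eq:back}.

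\emph{Clean exits.} Let $k=f+g\le2N$. We show, by induction on the length, that a clean exit $(t,t']$ has count at most $3^{2N-k(t)}$. This is clear for a single move.

If the first move is internal, then $k(t+1)\ge k(t)$, strictly if this move has priority $j$. The bound follows from the induction hypothesis for $(t+1,t']$.

If the first move is a push, split the exit into three parts as above. Then $k(t+1)\ge k(t)$ and $k(u)\ge k(t)$, which settles the case where at most one part is positive. Suppose that at least two parts are positive.
\begin{itemize}
\item If $(t+1,u]$ is positive, then so is the push or $(u,t']$. Hence $f(t+1)>f(t)$ or, by~\eqref{eq:back}, $g(t+1)>g(t)$.
\item If $(u,t']$ is positive, then so is $(t,u]$. The jump has priority $j$, and $f(u)>f(t)$.
\end{itemize}
So $k(t)<2N$, and each of the three parts has count at most $3^{2N-k(t)-1}$. This completes the induction. In particular, clean exits have count at most $9^N$.

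\emph{Clean intervals.} Let $(t_0,t'']$ be clean, and let $t_l$ be the first time in $[t_0,t'']$ at which the height is minimal over this range. Split $(t_0,t_l]$ into exits $(t_0,t_1],\dots,(t_{l-1},t_l]$. For $1\le i<l$, apply~\eqref{eq:back} to the push whose bump ends at $t_i$. This gives $g(t_{i-1})\ge g(t_i)$, strictly if $(t_i,t_{i+1}]$ is positive. So at most $N+1$ of these exits are positive.

The rest, $(t_l,t'']$, is empty or consists of the pieces of a suffix of $\tilh_{t''}$. At most $N$ of these pieces are positive, because $\tau$ wins with bound $N$. Each of them is a single move, or a push followed by an exit. The total count is thus at most $(N+1)9^N+N(1+9^N)$.
\end{proof}

\subsection{The Simulation Game is a CPDA Game}

The finite control stores $q$, $R$, $\theta$, the flag, the pending declaration, and the weight and letter of the last round. Auxiliary states inside a round have weight $\top$, the identity letter and no counter action. The value $\odd$ is measured by hierarchical counters of level $n-1$, and Lemma~\ref{lem:bridge} replaces $\thr$ by further counters of that level.

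The only step that is not a stack operation is the update of all the claims written in the stack. Such claims occur only in case (A), where a weight is just a colour. We leave each claim as it was when its symbol was created. When it is tested, we take its residual by the least colour seen since then.

Lemma~\ref{lem:rank} provides this colour. To apply it, place the $(n-1)$-stack on top of a dummy one, and give every symbol that carries a claim a link of order $n$ to the dummy. These links are never followed, and neither $\push_n$ nor $\pop_n$ is used. So the annotated automaton can again be run at order $n-1$. For the claims $R_i$ present in $\widehat v$ the colour is irrelevant.

This proves item (1) of Theorem~\ref{thm:reduce}. Item (2) is Proposition~\ref{prop:correct} with $m=1$.

\subsection{Regularity of the Winning Region is Preserved}

An automaton for $\Win(\tG)$ gives one for the winning main vertices, by taking the inverse image under the initial annotations. Call it $\mathcal B$.

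To read $(q,[a_1\cdots a_m])$, we restart $\mathcal B$ on each $a_i$ and store $R_i$ in the state reached at the end of $a_i$. A link of order $n$ gives access to the claim stored at its target. All other links stay within $a_i$. So we can run $\mathcal B$ on $\widehat a_i$.

The automaton $\mathcal B$ reads the control state last. By Proposition~\ref{prop:correct}, its state after $\widehat a_i$, together with $R_{i-1}$ and whether $i=1$, therefore determines $R_i$. We accept if $(q,\top)\in R_m$. This proves item (3).

\subsection{Complexity}

After the global counters are made hierarchical, $|O|$ and $|P|$ are polynomial in $\|\G\|$. There are $2^{|O|}$ claims and at most $(2^{|O|}+1)^{|O|}$ declarations. Lemma~\ref{lem:bridge} contributes $2^{O(|P|\log|P|)}$ states and $O(|P|)$ counters, and Lemma~\ref{lem:rank} a polynomial blow-up. This proves item (4), and hence Theorem~\ref{thm:reduce}.

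\section{Proof of Theorem~\ref{thm:main} and Complexity}\label{sec:proof}

Let $\G$ satisfy the hypothesis of Theorem~\ref{thm:main}. If it has no global counter, we apply case (A) of Theorem~\ref{thm:reduce}. Otherwise it has no link, and we apply case (B). In both cases $\tG$ satisfies the hypothesis again. After $n$ steps we reach a finite game, all of whose counters are global.

\paragraph{The finite game.}
We use a standard pumping argument (see e.g.~\cite{Boj15}). Consider the Streett condition which says that the parity condition holds, and that each counter incremented infinitely often is reset infinitely often. A strategy that wins with a bound satisfies it.

Conversely, if \Eloise wins the Streett game, she wins it with finite memory. In the finite graph of such a strategy, no reachable cycle increments a counter without resetting it, since Abelard could repeat this cycle forever. So the counters are bounded by the size of that graph.

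The winning region of the finite game is therefore computable. With Theorem~\ref{thm:reduce}, this proves decidability and item (2).

\paragraph{Complexity.}
Theorem~\ref{thm:reduce}(4) implies that $\|\tG\|$ is at most exponential in $\|\G\|$. The finite game thus has a size $S$ that is $n$-fold exponential in $\|\G\|$, and a number $c$ of counters and colours that is $(n-1)$-fold exponential. A Streett game with $c$ pairs is solved in time $S^{O(c)}c!$~\cite{PP06}, which is $n$-fold exponential in $\|\G\|$.

For a fixed number of global counters, $\|\G\|$ is linear in the input size. Hardness holds without counters, by Theorem~\ref{thm:source}. This proves item (1).

\paragraph{Strategies.}
For each $N$ we build an $n$-CPDA parity game $\G_N$ without counters, with the same stack operations as $\G$. Each transition writes the current values of all counters in the control state, in the top symbol before the operation, and in the pushed symbol if there is one.

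After a $\pop_k$ or a $\collapse$ of order $k$, the values of level at least $k$ are read from the control state. Those of level less than $k$ are read from the exposed symbol. This is correct because the exposed $(k-1)$-stack has not changed since it, or its original, was covered. After any other operation, all values are read from the control state. The actions of the new state are then applied, and \Eloise loses if a value exceeds $N$.

She wins $\G_N$ if and only if she wins $\G$ with bound $N$. If the initial configuration is in $\Win(\G)$, we find the least such $N$ by solving $\G_0,\G_1,\dots$ in turn. Theorem~\ref{thm:source} gives a synchronised transducer for $\G_N$. It becomes one for $\G$ by keeping the stored values in its own state and stack. This proves item (3).\qed

\section{Undecidability}\label{sec:undec}

We reduce from the periodic domino problem, which is undecidable~\cite{GK72}. An instance is a finite set $T$ of tiles with relations $\mathrm{Hor},\mathrm{Ver}\subseteq T\times T$. The question is whether, for some $p\ge1$, there is a map $\mathbb Z_p^2\to T$ that sends horizontal and vertical neighbours to pairs in $\mathrm{Hor}$ and $\mathrm{Ver}$ respectively. By repeatedly deleting useless tiles, we may assume that $T\neq\emptyset$ and that every tile has a possible right neighbour and a possible upper neighbour.

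A counter cannot be tested, but a bound on it confines the play to a finite set of vectors. The idea is that inequalities can be tested exactly on the \emph{maximal} elements of this set.

\subsection{Finite Invariants}

A \defin{point} is an element of $T\times\mathbb N^8$. Points with the same tile are ordered componentwise, and points with different tiles are incomparable.

For tiles $t$ and $s$ we shall define a positive Boolean formula $\Phi_{t,s}(\vec x,\vec y)$, where $\vec x$ and $\vec y$ each consist of eight variables. Its atoms have the form $(t',\vec\xi\,)$. Here $t'$ is a tile and $\vec\xi$ consists of eight terms, each of which is $0$, $z$ or $z+1$ for a variable $z$. Given values of the variables, an atom is \emph{true in} a set $D$ of points if the point that it denotes lies in $D$.

An \defin{invariant} is a finite set $D$ of points that contains $(t,\vec 0)$ for some $t$, and such that $\Phi_{t,s}(\vec x,\vec y)$ is true in $D$ for all $(t,\vec x),(s,\vec y)\in D$.

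Let $\xi$ be a term and $z$ a variable. We write $[\xi\le z]$ for the atom obtained from $(t,\vec x)$ or $(s,\vec y)$, whichever contains $z$, by replacing $z$ with $\xi$. For $(t,\vec x),(s,\vec y)\in D$, two facts are immediate.
\begin{enumerate}
\item[(i)] If $D$ is downward closed and $\xi\le z$, then $[\xi\le z]$ is true in $D$.
\item[(ii)] If both points are maximal in $D$ and $[\xi\le z]$ is true in $D$, then $\xi\le z$.
\end{enumerate}

We group the coordinates into four pairs, called \defin{names}, and write $\vec x=(a,a',b,b')$ and $\vec y=(c,c',d,d')$. The four names stand for a column, the next column, a row and the next row. For names $u=(u_1,u_2)$ and $w=(w_1,w_2)$, let
\begin{align*}
\Eq(u,w)&=[u_1\le w_1]\wedge[w_1\le u_1]\wedge[u_2\le w_2]\wedge[w_2\le u_2],\\
\Ap(u,w)&=\bigl([u_1+1\le w_1]\wedge[w_2+1\le u_2]\bigr)\vee\bigl([w_1+1\le u_1]\wedge[u_2+1\le w_2]\bigr).
\end{align*}
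These express that the two names are equal, and that they are incomparable. Write $\mathbf 0=(0,0)$. The formula $\Phi_{t,s}$ is the conjunction of the following:
\begin{enumerate}
\item $\Eq(u,w)\vee\Ap(u,w)$, for all $u$ and $w$ among the eight names;
\item $\Ap(a,c)\vee\Eq(a',c')$, and $\Ap(b,d)\vee\Eq(b',d')$;
\item $\Ap(a,c)\vee\Ap(b,d)$, if $t\ne s$;
\item $\bigvee_{(t,t')\in\mathrm{Hor}}(t',a',\mathbf 0,b,\mathbf 0)$, and $\bigvee_{(t,t')\in\mathrm{Ver}}(t',a,\mathbf 0,b',\mathbf 0)$.
\end{enumerate}

\begin{lemma}\label{lem:tiling}
There is a periodic tiling if and only if there is an invariant.
\end{lemma}

\begin{proof}
Let $\pi:\mathbb Z_p^2\to T$ be a tiling. Give $i\in\{0,\dots,p-1\}$ the name $\langle i\rangle=(i,p-i)$, so that distinct names are incomparable. Let $A$ consist of the points
\[(\pi(i,j),\langle i\rangle,\langle i+1\rangle,\langle j\rangle,\langle j+1\rangle),\]
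with indices modulo $p$, and let $D$ be the downward closure of $A$. By (i), the formulas are true in $D$ for all pairs of points of $A$. Terms are monotone and $D$ is downward closed, so they are also true for all smaller pairs. Hence $D$ is an invariant.

Conversely, let $D$ be an invariant and $A$ the non-empty set of its maximal points. We apply (ii) to pairs of points of $A$.
\begin{itemize}
\item By (1), any two names occurring in $A$ are equal or incomparable.
\item By (2), within $A$ the first name of a point determines the second, and the third determines the fourth.
\item By (3), the first and third names together determine the tile.
\end{itemize}
Let $(t,a,a',b,b')\in A$. By (4), $D$ contains a point $(t',a',\mathbf 0,b,\mathbf 0)$ with $(t,t')\in\mathrm{Hor}$. It lies below some $(t',c,c',d,d')\in A$. Then $c\ge a'$ and $d\ge b$, so $c=a'$ and $d=b$. The vertical case is symmetric.

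Start from any point of $A$, with first name $a_0$ and third name $b_0$. Let $a_{i+1}$ be the second name determined by $a_i$, and $b_{j+1}$ the fourth name determined by $b_j$. By induction, for all $i$ and $j$ there is a point of $A$ with first name $a_i$ and third name $b_j$, and the tiles of these points form a tiling of $\mathbb N^2$. As $A$ is finite, the sequences $(a_i)$ and $(b_j)$ are ultimately periodic. A common period gives a periodic tiling.
\end{proof}

\subsection{The Game}

We describe the game by a recursion scheme, that is, by simply typed rewriting rules that unfold to a tree. The node labels are $\wedge$ and $\vee$ (binary), $\mathsf s$ (unary) and $\mathsf 0$ (nullary). The players descend from the root, with Abelard choosing at $\wedge$ and \Eloise at $\vee$. The cost of a play is the number of nodes $\mathsf s$ that it visits. We identify the number $j$ with the \emph{numeral} $\mathsf s^j\,\mathsf 0$.

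Let $\mathsf o$ be the type of trees. The variables $\vec x$ and $\vec y$ have type $\mathsf o$, and $\vec k=(k_t)_{t\in T}$ consists of variables of type $\mathsf o^8\to\mathsf o$. The start symbol is $\mathsf S$, and the rules are
\begin{align*}
\mathsf S&\to\Gen\;(\Fin)_{t\in T}\\
\Fin\;\vec x&\to x_1\wedge\dots\wedge x_8\\
\Gen\;\vec k&\to\Bigl(\bigvee_{t\in T}k_t\,\vec{\mathsf 0}\Bigr)\wedge\Gen\;(\One_t\,\vec k)_{t\in T}\\
\One_t\;\vec k\;\vec x&\to k_t\,\vec x\ \wedge\ \Gen\;(\Two_{t,s}\,\vec k\,\vec x)_{s\in T}\\
\Two_{t,s}\;\vec k\;\vec x\;\vec y&\to k_s\,\vec y\ \wedge\ \Phi_{t,s}^{\vec k}(\vec x,\vec y).
\end{align*}
Here $\Phi^{\vec k}_{t,s}$ is $\Phi_{t,s}$ with each atom $(t',\vec\xi\,)$ replaced by the term $k_{t'}\,\vec\xi$, and $z+1$ read as $\mathsf s\,z$.

The scheme has order $2$. The arguments $\Two_{t,s}\,\vec k\,\vec x$ are functions that capture the trees $\vec x$. This is what makes the scheme unsafe, and what requires links.

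\begin{lemma}\label{lem:scheme}
\Eloise can bound the cost from $\mathsf S$ if and only if there is an invariant.
\end{lemma}

\begin{proof}
Suppose that she can ensure cost at most $N$. Call a closed term of type $\mathsf o$ \emph{good} if she can ensure cost at most $N$ in its tree. Goodness is invariant under rewriting. A conjunction is good if and only if both sides are, and a disjunction if and only if one side is. For a tuple $\vec k$ of closed terms, let
\[W(\vec k)=\{(t,\vec x)\in T\times\mathbb N^8\mid k_t\,\vec x\text{ is good}\}.\]

Among the tuples $\vec k$ for which $\Gen\,\vec k$ is good, choose one with $D=W(\vec k)$ of least cardinality. The tuple $(\Fin)_t$ is a candidate, with $W=T\times\{0,\dots,N\}^8$, so $D$ is finite.

By the rule for $\Gen$, the set $D$ contains some $(t,\vec0)$, and $\vec k'=(\One_t\,\vec k)_t$ is a candidate. The rule for $\One_t$ gives $W(\vec k')\subseteq D$, so $W(\vec k')=D$ by minimality.

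Let $(t,\vec x)\in D$. Then $\One_t\,\vec k\,\vec x$ is good, so $\vec k''=(\Two_{t,s}\,\vec k\,\vec x)_s$ is a candidate. The last rule gives $W(\vec k'')\subseteq D$, so again $W(\vec k'')=D$. Hence, for every $(s,\vec y)\in D$, the term $\Two_{t,s}\,\vec k\,\vec x\,\vec y$ is good, and so is $\Phi_{t,s}^{\vec k}(\vec x,\vec y)$. This says that $\Phi_{t,s}(\vec x,\vec y)$ is true in $D$. So $D$ is an invariant.

Conversely, let $D$ be an invariant, and $N$ the largest coordinate in it. Define \emph{admissible} tuples inductively. The tuple $(\Fin)_t$ is admissible. If $\vec k$ is admissible, then so are $(\One_t\,\vec k)_t$ and, for each $(t,\vec x)\in D$, the tuple $(\Two_{t,s}\,\vec k\,\vec x)_s$.

Consider the terms $\Gen\,\vec k$ and $k_t\,\vec x$ with $\vec k$ admissible and $(t,\vec x)\in D$. The start symbol rewrites to such a term. From any of them, after one rewriting step, \Eloise can steer the play through the connectives to another such term or to a numeral at most $N$. In the rule for $\Gen$ she picks $t$ with $(t,\vec0)\in D$. In $\Phi^{\vec k}_{t,s}$ she keeps to subformulas that are true in $D$. She has no other choices to make. Nodes $\mathsf s$ are met only inside numerals, so the cost is at most $N$.
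\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By~\cite{HMOS17}, one can compute from an order-$2$ scheme a deterministic $2$-CPDA that generates the same tree. It moves silently between nodes, and at each node it outputs the label and has one successor per child. Let the players choose these successors as in the tree. Let a global counter be incremented at each $\mathsf s$, let the play loop at $\mathsf 0$, and give all these states colour $0$. By Lemmas~\ref{lem:tiling} and~\ref{lem:scheme}, \Eloise wins this game with some bound if and only if there is a periodic tiling. This is the case $e=k=n=2$.

In general, run the same automaton on an $n$-stack, with operations and links of order $e$ in place of those of order $2$. No operation of order greater than $e$ is used. So for $k\ge e$ there is only ever one $k$-stack, and a counter of level $k$ behaves as a global one.
\end{proof}

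\section{Consequences}\label{sec:conseq}

\subsection{Bounding the Stack}

\begin{corollary}
Consider the question whether \Eloise has a winning strategy, in a given $n$-CPDA parity game, under which the heights of all $j$-stacks are uniformly bounded.
\begin{enumerate}
\item For fixed $n$ it is in $n$-\exptime if $j\le2$, or if the automaton has no link.
\item It is undecidable for $n=j=3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use a counter of level $j-1$ that is incremented after each push of order $j$. Its current value is the height of the topmost $j$-stack minus one, so Theorem~\ref{thm:main} gives (1). For (2), run the $2$-CPDA of Section~\ref{sec:undec} inside a $3$-stack, and perform a $\push_3$ in place of each increment.
\end{proof}

\subsection{Recursion Schemes}

The \emph{diagonal problem for trees}~\cite{BCCP22}, for one letter $\mathsf s$, takes a language of finite trees given by a non-deterministic scheme. It asks whether, for every $N$, the language contains a tree with at least $N$ occurrences of $\mathsf s$ on every branch. It is decidable for safe schemes~\cite{BCCP22}.

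\begin{corollary}
For recursion schemes of order $2$, the following problems are undecidable:
\begin{enumerate}
\item acceptance of the generated tree by a fixed alternating B-automaton with one counter;
\item the diagonal problem for trees, with one letter.
\end{enumerate}
\end{corollary}

\begin{proof}
The tree game of Section~\ref{sec:undec} is the acceptance game of a one-state B-automaton, which proves (1).

For (2), read $\wedge$ as a non-deterministic choice. The language then consists of the finite strategy trees of Abelard. If \Eloise cannot ensure cost at most $N$, he can force the play into a numeral greater than $N$. By K\"onig's lemma this strategy is a finite tree, and every branch has more than $N$ letters $\mathsf s$. Conversely, such a tree defeats the bound $N$. So the answer is positive exactly when there is no periodic tiling.
\end{proof}

\subsection{Bounds that Depend on the Play}

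In an $\omega B$-game, \Eloise only needs each play to satisfy the parity condition and have finite cost. Such games are decidable at order $1$~\cite{CF13}.

\begin{corollary}
It is undecidable who wins an $\omega B$-game on a $2$-CPDA with one global counter.
\end{corollary}

\begin{proof}
In the scheme of Section~\ref{sec:undec}, replace $\mathsf 0$ by $\mathsf r\,\mathsf S$, where the new label $\mathsf r$ resets the counter. If there is an invariant, \Eloise restarts her strategy after each reset and keeps the cost bounded. Otherwise Abelard forces a numeral greater than $N$ in the $N$-th phase, and the cost is infinite.
\end{proof}

\section{Perspectives}

Three questions are left open. First, when the number of global counters is part of the input, which concerns only link-free games, our algorithm takes one more exponential. We do not know whether this is necessary. Second, we do not know whether $\omega B$-games are decidable under the hypothesis of Theorem~\ref{thm:main}. Third, downward closures of tree languages are computed in~\cite{BCCP22} through the diagonal problem. Our result rules out this route for unsafe schemes, but does not settle whether these closures are computable.

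\end{document}
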